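\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Sharp linear theory of the two-jet flow]{Spectrum, inviscid damping, and sharp enhanced dissipation for the two-jet Kolmogorov type flow on the rotating unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
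Miura proved that the Euler operator linearized at the two-jet flow on the unit sphere has no nonzero eigenvalues. We determine the spectral type and the number of eigenvalues of this operator for every rotation rate $\kappa$ of the sphere. Modulo zonal functions and harmonics of degree at most two, the spectrum is purely absolutely continuous if and only if $|\kappa|\leq13/12$. For $|\kappa|<1$ we obtain inviscid damping at the optimal rate. For small viscosity $\nu$, enhanced dissipation occurs if and only if $|\kappa|\leq13/12$. We find its optimal dependence on the longitudinal wavenumber and its exact leading constant: for a flow of amplitude $a$, the decay rate is asymptotic to $(1+\sqrt{13-12|\kappa|})\sqrt{\nu|a|}$. Already for $\kappa=0$, our results sharpen both estimates in the main theorem of Maekawa and Miura.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
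A viscous incompressible flow on the unit sphere $S^2$, rotating with angular velocity $\Omega$, obeys the vorticity equation
\[
\partial_t\omega+\nabla_{\mathbf u}(\omega+2\Omega\cos\theta)-\nu(\Delta+2)\omega=\mathrm{rot}\,\mathbf f,\qquad \mathbf u=\mathbf n_{S^2}\times\nabla\Delta^{-1}\omega .
\]
We use the colatitude $\theta$ and the longitude $\varphi$ as coordinates. The two-jet Kolmogorov type flow of amplitude $a\neq0$ is the steady state $\omega_*=a(3\cos^2\theta-1)$ maintained by $\mathrm{rot}\,\mathbf f=4\nu\omega_*$. With $\kappa=\Omega/(3a)$, the linearized equation at $\omega_*$ is
\begin{equation}\label{E:Lin}
\begin{gathered}
\partial_t\omega=\cL\omega=\nu(\Delta+2)\omega-ia\Lambda_\kappa\omega,\\
\Lambda_\kappa=-i\partial_\varphi\bigl(\cos\theta\,B+6\kappa\Delta^{-1}\bigr),\qquad B=I+6\Delta^{-1}.
\end{gathered}
\end{equation}
It is posed in the space $L_0^2(S^2)$ of mean-zero $L^2$ functions. We write $\|\cdot\|$ for the $L^2$ norm and for the associated operator norm.

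Let $Y_n^m$ be the orthonormal spherical harmonics. For $m\neq0$ put
\[
\cX_m=\overline{\mathrm{span}}\{Y_n^m\mid n\geq|m|\}=\cZ_m\oplus\cY_m,
\]
where $\cZ_m$ is spanned by the harmonics with $n\leq2$ and $\cY_m$ by those with $n\geq3$. Let $\Q_m$ be the orthogonal projection onto $\cY_m$, and let $\Q=\sum_{m\neq0}\Q_m$. The zonal functions and the spaces $\cZ_m$ are invariant under $\Lambda_\kappa$. They carry the \emph{trivial eigenvalues} $0,\pm\kappa,\pm2\kappa,\pm3\kappa$.

The main theorem of Miura \cite{Miu} says that $\Lambda_0$ has only the trivial eigenvalue. Our first result extends it to the largest possible range of $\kappa$ and identifies the rest of the spectrum.

\begin{theorem}\label{T:Spec}
Let $\kappa\in\mathbb R$ and $m\neq0$. The operator $\Q_m\Lambda_\kappa$ on $\cY_m$ is self-adjoint for the equivalent inner product $(B\,\cdot,\cdot)$. It has no singular continuous spectrum, and its absolutely continuous part is unitarily equivalent to multiplication by $mx$ on $L^2(-1,1)$. Its eigenvalues are simple and lie outside $[-|m|,|m|]$. Their number is
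\[
\begin{cases}
\infty&\text{if }|\kappa|>1+m^2/12,\\
1&\text{if }|m|=3\text{ and }5/3<|\kappa|\leq7/4,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, $\Lambda_\kappa$ has only trivial eigenvalues in $L_0^2(S^2)$ if and only if $|\kappa|\leq13/12$.
\end{theorem}

When $|\kappa|<1$, that is, when the absolute vorticity of the flow is not monotone, we make the absence of eigenvalues quantitative.

\begin{theorem}\label{T:Damp}
Let $|\kappa|<1$. There is $C_\kappa>0$ such that
\[
\|(-\Delta)^{-s/2}\Q_me^{-it\Lambda_\kappa}\omega_0\|\leq\frac{C_\kappa}{|m|^s(1+|mt|)^s}\|(-\Delta)^{s/2}\Q_m\omega_0\|
\]
for all $s\in[0,2]$, $m\neq0$, $t\in\mathbb R$, and $\omega_0\in\cX_m\cap H^s(S^2)$. For every smooth $\omega_0\in\cX_m$ with $\Q_m\omega_0\neq0$, the left-hand side is bounded below by a positive multiple of $(1+|t|)^{-s}$.
\end{theorem}

Thus the projected velocity decays like $t^{-1}$ and the projected stream function like $t^{-2}$.

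Miura used his theorem to obtain enhanced dissipation without a rate. The best estimates known to us are those of Maekawa and Miura \cite[Theorem 1.1]{MM}, also for $\kappa=0$. The first of them is
\begin{equation}\label{E:MM}
\|\Q_me^{t\cL}\|\leq C\exp\bigl(-c|m|^{2/3}\sqrt{\nu|a|}\,t\bigr).
\end{equation}
We show that the correct power of $|m|$ is one, and that enhanced dissipation ends exactly at $|\kappa|=13/12$.

\begin{theorem}\label{T:ED}
Put $\mathcal R_m=|m|\sqrt{\nu|a|}+\nu m^2$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{E:ED}
1-C\mathcal R_mt\leq\|\Q_me^{t\cL}\|\leq Ce^{-c\mathcal R_mt}
\end{equation}
for all $|\kappa|\leq13/12$, $\nu>0$, $a\neq0$, $m\neq0$, and $t\geq0$. If $|\kappa|>13/12$, there is $C_\kappa>0$ such that $\|\Q e^{t\cL}\|\geq e^{-C_\kappa\nu t}$ for all $t\geq0$ whenever $|a|/\nu\geq C_\kappa$.
\end{theorem}

The constant in the exponent can also be computed.

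\begin{theorem}\label{T:Const}
Let $|\kappa|\leq13/12$, $m\neq0$, $\varepsilon>0$, and
\[
\gamma_m=|m|^{1/2}\Bigl(1+\sqrt{m^2+12-12|\kappa|}\Bigr).
\]
There is $C=C(\kappa,m,\varepsilon)$ such that, for $|a|/\nu\geq C$ and all $t\geq0$,
\[
e^{-(\gamma_m+\varepsilon)\sqrt{\nu|a|}\,t}\leq\|\Q_me^{t\cL}\|\leq Ce^{-(\gamma_m-\varepsilon)\sqrt{\nu|a|}\,t}.
\]
The same holds with $\Q$ and $\gamma_1=1+\sqrt{13-12|\kappa|}$ in place of $\Q_m$ and $\gamma_m$.
\end{theorem}

The second estimate in \cite[Theorem 1.1]{MM} concerns the transfer to degree two. For $|m|=1,2$ let
\[
G_m(t)=\sup\{|(e^{t\cL}\omega_0,Y_2^m)|\mid\omega_0\in\cY_m,\ \|\omega_0\|=1\}.
\]
It gives $G_m(t)\leq C|a/\nu|^{1/3}\log|a/\nu|\,e^{-2\nu t}$ for $\kappa=0$ and large $|a|/\nu$. The true size is as follows.

\begin{theorem}\label{T:Trans}
Let $|\kappa|<1$ and $|m|=1,2$. There is $C_\kappa>0$ such that, for $|a|/\nu\geq C_\kappa$,
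\begin{alignat*}{2}
G_m(t)&\leq C_\kappa|a/\nu|^{1/6}e^{-4\nu t},&\qquad&t\geq0,\\
G_m(t)&\geq C_\kappa^{-1}|a/\nu|^{1/6}e^{-4\nu t},&\qquad&t\geq C_\kappa(\nu|a|)^{-1/2}.
\end{alignat*}
\end{theorem}

\begin{remark}
The transition is abrupt. The constant $\gamma_1$ decreases from $1+\sqrt{13}$ at $\kappa=0$ to $1$ at $|\kappa|=13/12$, and beyond this value the rate is $O(\nu)$. For $1\leq|\kappa|\leq13/12$, Theorem \ref{T:Spec} and the Riemann--Lebesgue lemma still give inviscid damping, but we prove no rate there. All our results concern the linearized equation.
\end{remark}

\subsection{Outline of the proofs}
The recurrence relation for $Y_n^m$ turns $m^{-1}\Q_m\Lambda_\kappa$ into a Jacobi matrix $J$ with essential spectrum $[-1,1]$. The form of $1-J$ is dual to a Sturm--Liouville form that Jacobi polynomials diagonalize. For $|m|=1,2$ the dual form is indefinite, but up to the threshold its negative index is exactly $\dim\cZ_m$. This count yields a sharp Hardy inequality for $1-J$, and Theorem \ref{T:Spec} follows. Theorem \ref{T:Damp} rests on exact commutator identities for $J$.

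In the viscous problem we regard a solution of the resolvent equation as a wave travelling in the degree $n$. We show that it cannot concentrate on the low degrees, where the viscosity is weak. Near the edges $\pm1$, the rescaled problem converges to a complex harmonic oscillator whose angular momentum is shifted from $|m|$ to $\sqrt{m^2+12\pm12\kappa}$ by the nonlocal term. Its lowest eigenvalue gives $\gamma_m$.

\subsection{Literature overview}
Taylor \cite{Tay} studied the linearized Euler operator at zonal flows on the rotating sphere, including the reality of the two-jet spectrum. The recurrence relation, the projection $\Q$, and the inner product $(B\,\cdot,\cdot)$ are used in \cite{Miu,MM}. See \cite{CG} for nonlinear inviscid stability of the two-jet flow, and \cite{CGLZ} for critical rotation rates and edge modes of the three-jet flow. On the $\beta$-plane, inviscid damping and a Hardy type threshold for infinitely many eigenvalues were found in \cite{WZZhu,LWZZ}.

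For the plane Kolmogorov flow, enhanced dissipation and inviscid damping were established in \cite{IMM,WZ,WZZ,CJWZ}; see \cite{BCJ} for more general periodic shear flows. Tridiagonal reductions are classical in that setting \cite{LLS}.

Several of our tools are borrowed. The almost conserved operator $\Gamma(t)$ in Section \ref{S:Damp} is the spherical analogue of the one discovered by Chen, Jia, Wei, and Zhang \cite{CJWZ}. Lemma \ref{L:Smooth} uses the positive commutator argument of Putnam and Kato \cite{Kato}; compare \cite{WZ}. The discrete energy in Lemma \ref{L:Large} is of the type used by Dombrowski and Nevai \cite{DN}. Complex harmonic oscillators serve as local models in \cite{GGN,LWZ}, and a shifted index $\sqrt{m^2+8}$ is known at the center of a planar vortex \cite{BG}. Lemma \ref{L:GP} is a known Gearhart--Pr\"uss estimate \cite{HS,Wei}.

\subsection{Organization of this paper}
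Section \ref{S:Pre} contains the reduction to $J$. Theorems \ref{T:Spec} and \ref{T:Damp} are proved in Sections \ref{S:Spec} and \ref{S:Damp}. The resolvent estimates of Section \ref{S:Res} lead to Theorems \ref{T:ED}--\ref{T:Trans} in Section \ref{S:ED}. Section \ref{S:Abs} records the semigroup lemma used there.

\section{Preliminaries}\label{S:Pre}
Let $m\geq1$ and $N=\max\{3,m\}$. Put
\begin{gather*}
\lambda_n=n(n+1),\qquad y_n=n+\tfrac12,\qquad\beta_n=1-\frac6{\lambda_n},\qquad v_n=-\frac{6\kappa}{\lambda_n},\\
a_n=\sqrt{\frac{n^2-m^2}{4n^2-1}},\qquad b_n=a_n\sqrt{\beta_{n-1}\beta_n}\quad(n\geq N).
\end{gather*}
We work in $\ell^2=\ell^2(\{n\geq N\})$. A sequence and the corresponding diagonal operator are denoted by the same letter. We write $\|u\|_{\geq L}^2=\sum_{n\geq L}|u_n|^2$, and similarly for other ranges of $n$. We have
\begin{equation}\label{E:b}
4b_n^2=\Bigl(1-\frac{m^2}{n^2}\Bigr)\frac{n^2-4}{n^2-1/4}\,\frac{n^2-9}{n^2-1},\qquad b_n=\frac12-\frac{m^2+47/4}{4n^2}+O_m(n^{-4}).
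\end{equation}
In particular $b_N=0$, and $0<b_n<1/2$ for $n>N$. Define
\[
(Su)_n=b_nu_{n-1},\qquad J_0=S+S^*,\qquad J=J_\kappa=J_0+v,\qquad q[u]=((1-J)u,u).
\]

Recall that $-\Delta Y_n^m=\lambda_nY_n^m$ and $\cos\theta\,Y_n^m=a_nY_{n-1}^m+a_{n+1}Y_{n+1}^m$. Hence
\[
\Lambda_\kappa Y_n^m=m\{\beta_n(a_nY_{n-1}^m+a_{n+1}Y_{n+1}^m)+v_nY_n^m\}.
\]
Since $\beta_2=0$, the space $\cZ_m$ is invariant, and $\Lambda_\kappa$ is triangular on it with eigenvalues $mv_n$, $m\leq n\leq2$. Define $W\colon\cX_m\to\ell^2$ by $(W\omega)_n=\sqrt{\beta_n}(\omega,Y_n^m)$. Then $W$ is onto, $\|W\omega\|\leq\|\Q_m\omega\|\leq\sqrt2\|W\omega\|$, and, for $a>0$,
\begin{equation}\label{E:Red}
W\Lambda_\kappa=mJW,\qquad We^{t\cL}=e^{-\nu tH}W,\qquad H=H_\kappa=\lambda-2+i\alpha J,\qquad\alpha=\frac{|am|}\nu.
\end{equation}
The operator $H$, with the domain of $\lambda$, is maximal accretive and has compact resolvent. So a lower bound $\|(H-\zeta)u\|\geq c\|u\|$ implies that $H-\zeta$ is invertible.

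Changing the sign of $m$ or $a$ leaves $J$ unchanged and replaces $H$ by its complex conjugate. We therefore assume $m\geq1$ and $a>0$ throughout. The antiunitary involution $(\Theta u)_n=(-1)^n\bar u_n$ satisfies
\begin{equation}\label{E:Sym}
\Theta J_\kappa\Theta=-J_{-\kappa},\qquad\Theta(H_\kappa-\zeta)\Theta=H_{-\kappa}-\bar\zeta .
\end{equation}

We shall use the following theorem of M\'at\'e and Nevai.

\begin{theorem}[\cite{MN}; see also \cite{DN}]\label{T:MN}
Suppose that the positive off-diagonal entries of a half-line Jacobi matrix tend to $1/2$, that its real diagonal entries tend to $0$, and that both sequences have bounded variation. Then the spectral measure of the first basis vector is absolutely continuous on $(-1,1)$, with a positive continuous density there.
\end{theorem}

\section{Spectrum of the perturbation operator}\label{S:Spec}
Write $x=\cos\theta$. For $g\in\mathbb R$ and $6\leq\tau<12$, let $T=-\Delta-\tau$. This operator is positive definite on $\cY_m$ and nonpositive on $\cZ_m$. Define
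\begin{alignat*}{2}
\fh_{g,\tau}[w]&=((1-x)w,w)-g(T^{-1}w,w),&\qquad&w\in\cY_m,\\
\fk_{g,\tau}[\psi]&=\|\nabla\psi\|^2-\tau\|\psi\|^2-g\int_{S^2}\frac{|\psi|^2}{1-x},&\qquad&\psi\in\cX_m\cap H^1(S^2).
\end{alignat*}
For $u\in\ell^2$ and $w=\sum\sqrt{\beta_n}u_nY_n^m$, the identity $\beta_n/(\lambda_n-6)=1/\lambda_n$ gives
\begin{equation}\label{E:qh}
q[u]=\fh_{g,6}[w]+(g+6+6\kappa)\|\lambda^{-1/2}u\|^2\qquad\text{for every }g\in\mathbb R.
\end{equation}
The index $\ind$ of a form is the supremum of the dimensions of the subspaces on which it is negative definite.

\begin{lemma}\label{L:Index}
Let $0<g<m^2/2$, $\sigma=\sqrt{m^2-2g}$, and $l_j=j+(m+\sigma)/2$. Then
\[
\ind\fh_{g,\tau}+\dim\cZ_m\leq\ind\fk_{g,\tau}=\#\{j\geq0\mid l_j(l_j+1)<\tau\}.
\]
\end{lemma}

\begin{proof}
In the variable $x$, the form $\fk_{g,\tau}$ corresponds to the operator
\begin{equation}\label{E:SL}
-\frac d{dx}(1-x^2)\frac d{dx}+\frac{m^2-2g}{2(1-x)}+\frac{m^2}{2(1+x)}-\tau .
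\end{equation}
The sum of the two singular terms is comparable to $m^2/(1-x^2)$. Hence the form is closed, and smooth functions vanishing near the poles form a core. The functions $(1-x)^{\sigma/2}(1+x)^{m/2}P_j^{(\sigma,m)}(x)$ lie in the form domain and are complete in $L^2(-1,1)$. By the differential equation of the Jacobi polynomials \cite[\S18.8]{DLMF}, they are eigenfunctions with eigenvalues $l_j(l_j+1)-\tau$. This proves the equality.

Let $\fh_{g,\tau}$ be negative definite on a subspace $V$. For $w\in V$ and $\phi\in\cZ_m$ put $\psi=T^{-1}w+\phi$. Integrating the pointwise inequality
\[
\frac{g|\psi|^2}{1-x}\geq2\re(\psi\bar w)-\frac{(1-x)|w|^2}g
\]
gives $\fk_{g,\tau}[\psi]\leq(T\phi,\phi)+g^{-1}\fh_{g,\tau}[w]$, which is negative if $w\neq0$. If $w=0$ and $\phi\neq0$, then $\fk_{g,\tau}[\phi]<(T\phi,\phi)\leq0$. So $\fk_{g,\tau}$ is negative definite on $T^{-1}V\oplus\cZ_m$.
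\end{proof}

\begin{lemma}\label{L:Hardy}
Let $g_m=m^2/2$ for $m\neq3$, and let $g_3=4$. For all $\kappa\in\mathbb R$,
\begin{equation}\label{E:Hardy}
q[u]\geq(g_m+6+6\kappa)\|\lambda^{-1/2}u\|^2.
\end{equation}
If $\kappa\geq-13/12$, then
\begin{equation}\label{E:Hardy2}
q[u]\geq\|\lambda^{-1}u\|^2\quad(m\geq1),\qquad q[u]\geq\frac{m^2}4\|u/n\|^2\quad(m\geq2).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<g<g_m$ and $d=\dim\cZ_m=\max\{3-m,0\}$. Then $l_d>2$ for every $m$, and $l_d>5/2$ for $m=1$. Lemma \ref{L:Index} gives $\fh_{g,6}\geq0$, and also $\fh_{g,8}\geq0$ when $m=1$. Both inequalities extend to $g=g_m$ by continuity. Now \eqref{E:Hardy} follows from \eqref{E:qh}.

Let $\kappa\geq-13/12$. For $m\geq2$, \eqref{E:Hardy2} follows from $g_m-1/2\geq m^2/3$ and $\lambda_n\leq4n^2/3$. For $m=1$,
\[
q[u]\geq\fh_{1/2,6}[w]-\fh_{1/2,8}[w]=\sum_n\frac{|u_n|^2}{\lambda_n(\lambda_n-8)}\geq\|\lambda^{-1}u\|^2.\qedhere
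\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Spec}]
The map $W$ is unitary from $\cY_m$, with the inner product $(B\,\cdot,\cdot)$, onto $\ell^2$. So it suffices to study $J$. The first basis vector is cyclic for $J$, and the essential spectrum is $[-1,1]$ by Weyl's theorem. Theorem \ref{T:MN} and \eqref{E:b} settle the spectrum in $(-1,1)$. By \eqref{E:Sym}, it remains to count the eigenvalues in $[1,\infty)$ for every $\kappa$.

Put $g=-6(1+\kappa)$ and $\tau=6$. By \eqref{E:qh}, the number of eigenvalues greater than $1$ is $\ind\fh_{g,6}$. It is zero for $g\leq g_m$ by \eqref{E:Hardy}.

For lower bounds, let $\psi$ be smooth and vanish near the poles. Suppose that $\fk_{g,6}[\psi]<0$ and that both $\psi$ and $w=\psi/(1-x)$ lie in $\cY_m$. With $A=(w,\psi)=((1-x)w,w)>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:Dual}
A^2\leq(T^{-1}w,w)(T\psi,\psi)<gA(T^{-1}w,w),\qquad\text{so}\qquad\fh_{g,6}[w]<0.
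\end{equation}

\textbf{Case 1:} $m=3$ and $4<g\leq9/2$. If $g<9/2$, then $l_0<2<l_1$ and $\ind\fk_{g,6}=1$. Since $\cY_3=\cX_3$, Lemma \ref{L:Index} and \eqref{E:Dual} give $\ind\fh_{g,6}=1$. The index is nondecreasing and lower semicontinuous in $g$, so it also equals $1$ at $g=9/2$.

\textbf{Case 2:} $g>m^2/2$. Choose $\chi\in C_c^\infty(0,1)$, slowly varying as a function of $\log s$, such that
\[
\int_0^1\Bigl(2s|\chi'(s)|^2+\frac{m^2-2g}{2s}|\chi(s)|^2\Bigr)ds<0.
\]
By \eqref{E:SL}, $\fk_{g,6}[\chi((1-x)/\varepsilon)e^{im\varphi}]$ tends to $2\pi$ times this integral as $\varepsilon\to0$. Taking disjoint supports, we obtain an infinite-dimensional space on which $\fk_{g,6}$ is negative definite. The conditions $\psi,w\in\cY_m$ remove at most four dimensions. Hence $\ind\fh_{g,6}=\infty$ by \eqref{E:Dual}.

These two cases correspond to $-7/4\leq\kappa<-5/3$ and to $\kappa<-1-m^2/12$.

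Next suppose that $Ju=u$. If $g<g_m$, then $u=0$ by \eqref{E:Hardy}. Let $g\geq g_m$, so that $g>0$ and $\sigma^2=m^2-2g\leq1$. For $w$ as in \eqref{E:qh}, the equation reads $\Q_m(1-x)w=gT^{-1}w$. The component of $(1-x)w$ in $\cZ_m$ has degree two, so $T$ annihilates it. Thus $\psi=(1-x)w/g$ solves
\[
T\psi=w=\frac{g\psi}{1-x}.
\]
By \eqref{E:SL}, this equation has a regular singular point at $x=1$ with exponents $\pm\sigma/2$. Their real parts are at most $1/2$. The Frobenius expansions therefore show that no nonzero solution has $\psi/(1-x)\in L^2$. Hence $u=0$.

Finally, an eigenvector of $\Lambda_\kappa$ in $\cX_m$ either lies in $\cZ_m$ or projects to an eigenvector of $\Q_m\Lambda_\kappa$. Conversely, if $\zeta$ is not a trivial eigenvalue, then $\Lambda_\kappa-\zeta$ is invertible on $\cZ_m$. So an eigenvector of $\Q_m\Lambda_\kappa$ for $\zeta$ lifts to $\cX_m$. This gives the last assertion.
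\end{proof}

\section{Inviscid damping}\label{S:Damp}
In this section $\varepsilon=1-|\kappa|>0$, and constants depend only on $\kappa$. By density we may work with rapidly decreasing sequences. They are preserved by $e^{-itJ}$, because $J$ is bounded on every polynomially weighted $\ell^2$ space.

\begin{lemma}\label{L:Smooth}
Let $\delta_n=b_{n+1}^2-b_n^2$. Then $\delta_n\geq cm^2n^{-3}$ and
\[
\int_{\mathbb R}\|\delta^{1/2}e^{-itJ}u\|^2\,dt\leq\varepsilon^{-1}\|u\|^2.
\]
\end{lemma}

\begin{proof}
Put $\eta_n=\beta_n-\beta_{n-1}=12/(n^3-n)$. We have
\begin{gather*}
\frac{\delta_n}{\beta_n}=\beta_n(a_{n+1}^2-a_n^2)+\eta_na_n^2+\eta_{n+1}a_{n+1}^2,\\
\frac14-a_n^2=\frac{m^2-1/4}{4n^2-1},\qquad a_{n+1}^2-a_n^2=\frac{4(m^2-1/4)}{(4n^2-1)(2n+3)}.
\end{gather*}
This gives the lower bound for $\delta_n$. We claim that
\begin{equation}\label{E:delta}
2\delta_n/\beta_n\geq1_{n>N}\,\eta_na_n+\eta_{n+1}a_{n+1}.
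\end{equation}
Since $a_n-2a_n^2\leq1/4-a_n^2$, it suffices to check that
\[
8\beta_n\geq1_{n>N}(2n+3)\eta_n+(2n-1)\eta_{n+1}.
\]
The left-hand side is at least $4$, and the right-hand side is at most $11/5+1$.

Let $P=i(S^*-S)$, so that $\|P\|\leq1$. Then
\[
(i[J,P]u,u)=2(\delta u,u)+2\kappa\sum_{n>N}\eta_nb_n\re(u_n\bar u_{n-1})\geq2\varepsilon(\delta u,u),
\]
by \eqref{E:delta} and $2b_n|u_nu_{n-1}|\leq a_n(\beta_n|u_n|^2+\beta_{n-1}|u_{n-1}|^2)$. Along $e^{-itJ}u$, the left-hand side is the time derivative of $(Pu,u)$. Integrating in $t$ proves the lemma.
\end{proof}

Let $D=i[J,\lambda]$, that is, $(Du)_n=2i\{(n+1)b_{n+1}u_{n+1}-nb_nu_{n-1}\}$. Following the idea of \cite{CJWZ}, define
\[
\Gamma(t)=\lambda-tD+t^2(1-J^2).
\]

\begin{lemma}\label{L:Comm}
We have $\Gamma'(t)+i[J,\Gamma(t)]=2t\xi$, where $\xi$ is diagonal and $|\xi_n|\leq Cm^2n^{-4}$.
\end{lemma}

\begin{proof}
The identity holds with $\xi=1-J^2-\frac i2[J,D]$. The entries of the symmetric matrix $\frac i2[J,D]$ at $(n,n+2)$, $(n,n+1)$, and $(n,n)$ are
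\[
-b_{n+1}b_{n+2},\qquad-(n+1)(v_n-v_{n+1})b_{n+1},\qquad2(n+1)b_{n+1}^2-2nb_n^2.
\]
Since $(n+1)(v_n-v_{n+1})=v_n+v_{n+1}$, the first two agree with the entries of $-J^2$. So $\xi$ is diagonal. By \eqref{E:b} and partial fractions,
\[
r_n:=n^2-(4n^2-1)b_n^2=m^2+12-\frac{36m^2}{n^2}+\frac{24(m^2-1)}{n^2-1}.
\]
The bound follows from
\[
\xi_n=1-(2n+3)b_{n+1}^2+(2n-1)b_n^2-v_n^2=\frac{r_{n+1}-r_n}{2n+1}-v_n^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Coer}
For all $t\in\mathbb R$ we have $m^2t^2\|y^{-2}u\|\leq C(\|\Gamma(t)u\|+\|u\|)$.
\end{lemma}

\begin{proof}
We first bound the form of $\Gamma(t)$ from below. Let
\[
(Kw)_n=i\lambda_n^{-1/2}\{nb_{n+1}w_{n+1}-(n+1)b_nw_{n-1}\}.
\]
Then $\lambda^{1/2}K=D/2-iJ_0$, and hence
\begin{equation}\label{E:Square}
(\Gamma(t)w,w)=\|(\lambda^{1/2}-tK)w\|^2+t^2\bigl(\|w\|^2-\|Jw\|^2-\|Kw\|^2\bigr).
\end{equation}
The cross terms cancel in the sum
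\[
\|J_0w\|^2+\|Kw\|^2=\sum_n\pi_n|w_n|^2,\qquad\pi_n=\frac{2n-1}nb_n^2+\frac{2n+3}{n+1}b_{n+1}^2.
\]
The number $b_n$ is largest when $m=1$. Evaluating $\pi_n$ in that case gives
\begin{equation}\label{E:pi}
\pi_n\leq\beta_n\Bigl(1-\frac7{\lambda_n}-\frac6{\lambda_n^2}\Bigr)=1-\frac{13}{\lambda_n}+\frac{36}{\lambda_n^2}+\frac{36}{\lambda_n^3}\leq1-\frac9{\lambda_n}.
\end{equation}
Also $b_n\leq a_n$ gives $\pi_n\leq1-m^2/\lambda_n$. Thus $\pi_n\leq1-N^2/\lambda_n$.

Next, $|v_n+v_{n-1}|=12|\kappa|/(n^2-1)$ and
\[
2b_n|w_nw_{n-1}|\leq\frac{n-1}{2n+1}\beta_n|w_n|^2+\frac{n+1}{2n-1}\beta_{n-1}|w_{n-1}|^2.
\]
Multiplying and summing, we get
\begin{equation}\label{E:Cross}
|\re(J_0w,vw)|\leq6|\kappa|\sum_n\frac{\beta_n}{\lambda_n}|w_n|^2.
\end{equation}
Put $\vartheta_n=1-36/\lambda_n^2$. By \eqref{E:pi}, $\pi_n+12\beta_n/\lambda_n+36/\lambda_n^2\leq1-\vartheta_n/\lambda_n$. Using $\kappa^2\leq|\kappa|$ and $\pi_n=\varepsilon\pi_n+|\kappa|\pi_n$, we conclude that
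\[
\|Jw\|^2+\|Kw\|^2\leq\sum_n\Bigl(1-\frac{\varepsilon N^2+|\kappa|\vartheta_n}{\lambda_n}\Bigr)|w_n|^2.
\]
Now take $\psi=y^{-2}u$ and $w=y\psi$. Since $y_n^2\geq\lambda_n$ and $0<\vartheta_n<1$, \eqref{E:Square} gives
\begin{equation}\label{E:Form}
(\Gamma(t)w,w)\geq\varepsilon(N^2-1)t^2\|\psi\|^2+t^2(\vartheta\psi,\psi).
\end{equation}
In terms of the matrix entries of $\Gamma=\Gamma(t)$,
\begin{align*}
\re(\Gamma u,\psi)-(\Gamma w,w)&=\frac12\sum_{j,k}(j-k)^2\Gamma_{jk}\psi_k\bar\psi_j\\
&=-\frac t2(D\psi,\psi)-t^2\re(J_0\psi,v\psi)-4t^2\re(S^2\psi,\psi).
\end{align*}
We have $4|(S^2\psi,\psi)|\leq2\sum(b_n^2+b_{n+1}^2)|\psi_n|^2\leq(\beta\psi,\psi)$. Together with \eqref{E:Cross} and $\beta_n(1+6/\lambda_n)=\vartheta_n$, this bounds the last two terms by $t^2(\vartheta\psi,\psi)$ in absolute value. Finally, $\|w\|^2\leq\|u\|\|\psi\|$ gives
\[
|t(D\psi,\psi)|\leq C|t|\|w\|\|\psi\|\leq\varepsilon t^2\|\psi\|^2+C\|u\|\|\psi\|.
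\]
With \eqref{E:Form} we obtain $\varepsilon(N^2-2)t^2\|\psi\|\leq\|\Gamma u\|+C\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Damp}]
Let $u(t)=e^{-itJ}u_0$. Since $J$ is real, we may assume $t\geq0$. By Lemma \ref{L:Comm},
\[
\Gamma(t)u(t)=e^{-itJ}\lambda u_0+2\int_0^te^{-i(t-\tau)J}\tau\xi u(\tau)\,d\tau .
\]
Pair the integral with a unit vector and apply Lemma \ref{L:Smooth} to that vector. Since $\xi_n^2/\delta_n\leq Cmy_n^{-4}$, this gives
\[
\|\Gamma(t)u(t)\|^2\leq2\|\lambda u_0\|^2+Cm\int_0^t\tau^2\|y^{-2}u(\tau)\|^2\,d\tau .
\]
Put $X(t)=m^4(1+t^4)\|y^{-2}u(t)\|^2$. Lemma \ref{L:Coer} and $m^2\|y^{-2}u(t)\|\leq\|u_0\|$ yield
\[
X(t)\leq C\|\lambda u_0\|^2+C\int_0^t\frac{\tau^2}{1+\tau^4}X(\tau)\,d\tau .
\]
By Gronwall's inequality, $X(t)\leq C\|\lambda u_0\|^2$. In view of \eqref{E:Red}, replacing $t$ by $mt$ gives the case $s=2$. The case $s=0$ is unitarity, and the other cases follow by interpolation.

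For the lower bound, note that $[J,y^j]y^{1-j}$ is bounded. Hence $\frac d{dt}\|y^ju\|\leq C\|y^{j-1}u\|$ for $j=1,2$, and $\|y^su(t)\|=O((1+t)^s)$ for smooth data and $s\in[0,2]$. Now use $\|u_0\|^2\leq\|y^su(t)\|\|y^{-s}u(t)\|$.
\end{proof}

\section{Resolvent estimates}\label{S:Res}
Throughout this section $|\kappa|\leq13/12$, and all constants are independent of $\kappa$. In Lemmas \ref{L:Edge}--\ref{L:Fixed} they may depend on $m$. From now on
\[
\sigma=\sqrt{m^2+12+12\kappa}\geq0.
\]

\begin{lemma}\label{L:Edge}
Let $u\in\ell^2$, $z_n=u_n/\sqrt{y_n}$, and $L>0$. Then
\begin{gather}
\sum_nn|z_{n+1}-z_n|^2\leq Cq[u],\label{E:Grad}\\
|u_n|^2\leq Cn\bigl(L^{-2}\|u\|_{\geq L}^2+\log(4L/n)\,q[u]\bigr)\qquad(N\leq n\leq L),\label{E:Point}\\
\|u\|^2\leq C\bigl(L^2q[u]+\|u\|_{\geq L}^2\bigr).\label{E:Poin}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the squares shows that
\[
q[u]=\sum_nb_{n+1}\sqrt{y_ny_{n+1}}\,|z_{n+1}-z_n|^2+\sum_nV_n|u_n|^2,
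\]
where
\[
V_n=1-v_n-b_{n+1}\sqrt{1+1/y_n}-b_n\sqrt{1-1/y_n}.
\]
By \eqref{E:b}, $b_n$ is an even function of $n$ that is analytic at infinity. So $V_n$ is an even function of $y_n$ that is analytic at infinity, and $V_n=\sigma^2/(2y_n^2)+O(y_n^{-4})$. Thus $V_n\geq-C\lambda_n^{-2}$, and \eqref{E:Grad} follows from \eqref{E:Hardy2}.

For $L\geq N$ choose $j\in[L,2L]$ with $|z_j|^2\leq CL^{-2}\|u\|_{\geq L}^2$. By \eqref{E:Grad} and the Cauchy--Schwarz inequality, $|z_n-z_j|^2\leq C\log(4L/n)q[u]$ for $n\leq L$. This proves \eqref{E:Point}. Summing over $n$ gives \eqref{E:Poin}, which is trivial for $L<N$.
\end{proof}

\begin{lemma}\label{L:Pruf}
Let $\mu=\cos k$ and $s=\sin k$ with $0<k<\pi$. Let $R=(\alpha s)^{1/3}$ and $\varepsilon>0$. Suppose that
\[
\alpha|((J-\mu)u)_n|\leq\lambda_n|u_n|+|f_n|\qquad\text{for }n>N,
\]
and put $\rho_n=\sum_\pm|u_{n+1}-e^{\pm ik}u_n|$. Then $\rho_n\geq2s\max\{|u_n|,|u_{n+1}|\}$, and
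\[
\rho_n\leq C_\varepsilon\bigl(\rho_j+\alpha^{-1}R^{1/2}\|f\|\bigr)\qquad\text{for all }n,j\in[\max\{N,\varepsilon/s\},R].
\]
\end{lemma}

\begin{proof}
Let $w_n^\pm=u_{n+1}-e^{\pm ik}u_n$. Solving for $u_n$ and $u_{n+1}$ gives the first claim. We have
\[
w_n^\pm-e^{\mp ik}w_{n-1}^\pm=u_{n+1}+u_{n-1}-2\mu u_n.
\]
Divide the hypothesis by $b_n$, or by $b_{n+1}$, and use $b_n=1/2+O(n^{-2})$. The first choice bounds the right-hand side above in terms of $u_n,u_{n+1},f_n$, and the second in terms of $u_{n-1},u_n,f_n$. For $n>N$ we obtain
\[
|\rho_n-\rho_{n-1}|\leq\frac Cs\Bigl(\frac1{n^2}+\frac{n^2}\alpha\Bigr)\min\{\rho_{n-1},\rho_n\}+\frac{C|f_n|}\alpha .
\]
Over the stated range, the coefficients of the minimum sum to at most $C(1+1/\varepsilon)$. Now apply the discrete Gronwall inequality in either direction.
\end{proof}

In the next two proofs, $u$ is a unit vector in the domain of $H$, $f=(H-i\alpha\mu)u$, and $F=\|f\|$. By \eqref{E:Sym} we may assume $\mu\geq0$. Since $\lambda_n-2\geq n^2$, the real and imaginary parts of $(f,u)$ give
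\begin{equation}\label{E:Basic}
m^2\leq\|nu\|^2\leq F,\qquad0\leq q[u]\leq1-\mu+F/\alpha .
\end{equation}

\begin{lemma}\label{L:Fixed}
For $\alpha>0$, $\mu\in\mathbb R$, and $d=\bigl||\mu|-1\bigr|$,
\[
\|(H-i\alpha\mu)u\|\geq c\bigl(\alpha^{1/2}+\alpha^{2/3}d^{1/3}\bigr)\|u\|.
\]
\end{lemma}

\begin{proof}
We have $\|u\|_{\geq L}^2\leq F/L^2$. Taking $L^2$ to be a large multiple of $F$ in \eqref{E:Poin}, we get
\begin{equation}\label{E:Unc}
1\leq CFq[u].
\end{equation}
If $\mu\geq1$, then \eqref{E:Basic} and \eqref{E:Unc} give $F\geq\alpha d$ and $F\geq c\alpha^{1/2}$. A weighted geometric mean of these bounds gives the claim.

Let $0\leq\mu<1$, and take $s$ and $R$ as in Lemma \ref{L:Pruf}, so that $d\leq s^2$. If $Rs\leq2N$, then $d\leq C\alpha^{-1/2}$, and the claim again follows from \eqref{E:Basic} and \eqref{E:Unc}.

Let $Rs>2N$. Then $R^2\geq\max\{\alpha^{1/2},\alpha^{2/3}d^{1/3}\}$, so it suffices to show $F\geq cR^2$. We may assume $F\leq R^2$. Then $F/\alpha\leq s/R\leq s^2$ and $q[u]\leq2s^2$. By \eqref{E:Poin} we can fix $\varepsilon\in(0,1)$ and $c_0>0$, depending only on $m$, such that $\|u\|_{\geq\varepsilon/s}^2\geq c_0$.

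Since $k\leq\pi s/2$, we have
\[
\rho_n\leq C\sqrt n\,|z_{n+1}-z_n|+C(s+1/n)|u_n|.
\]
So \eqref{E:Grad} gives $\sum_{R/2\leq n\leq R}\rho_n^2\leq Cs^2$, and $\rho_j\leq CsR^{-1/2}$ for some $j\in[R/2,R]$. Also $\alpha^{-1}R^{1/2}F\leq sR^{-1/2}$. Lemma \ref{L:Pruf} now gives $|u_n|^2\leq C/R$ for $\varepsilon/s\leq n\leq R$. For every $\delta\in(0,1)$ it follows that
\[
c_0\leq C\delta+\|u\|_{\geq\delta R}^2\leq C\delta+F/(\delta R)^2.
\]
Choosing $\delta$ small completes the proof.
\end{proof}

\begin{lemma}\label{L:Large}
There are absolute constants $m_0\geq3$ and $c>0$ such that
\[
\|(H-i\alpha\mu)u\|\geq c(m\alpha)^{1/2}\|u\|\qquad\text{for all }m\geq m_0,\ \alpha>0,\ \mu\in\mathbb R.
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $R=(m\alpha)^{1/4}$. We may assume $F\leq R^2$, so that $F/\alpha\leq m/R^2$. By \eqref{E:Hardy2} and \eqref{E:Basic},
\[
1\leq\|u/n\|^2\|nu\|^2\leq4m^{-2}Fq[u].
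\]
If $1-\mu\leq m^2/R^2$, this gives $F\geq R^2/8$. Otherwise $s=\sqrt{1-\mu^2}$ satisfies
\[
s\geq m/R,\qquad q[u]\leq2s^2,\qquad\|u/n\|\leq Cs/m.
\]

Let $\tilde S$ be the shift with weights $\tilde b_n=\frac12\sqrt{1-m^2/n^2}$, and put
\[
\tilde J=\tilde S+\tilde S^*,\qquad g=(\tilde J-\mu)u,\qquad p=(\tilde S^*-\tilde S)u.
\]
By \eqref{E:b}, $|b_n-\tilde b_n|+|v_n|\leq Cn^{-2}$. The parallelogram law and $\|\tilde S\|\leq1/2$ give
\begin{equation}\label{E:p}
\|p\|^2\leq1-\|\tilde Ju\|^2\leq2((1-\tilde J)u,u)\leq2q[u]+C\|u/n\|^2\leq Cs^2.
\end{equation}
Write $g=(\tilde J-J)u+(J-\mu)u$. Since $i\alpha(J-\mu)u=f-(\lambda-2)u$ and $\|nu\|\leq R$,
\begin{equation}\label{E:g}
\|n(\tilde J-J)u\|\leq Cs/m,\qquad\|(J-\mu)u\|_{\leq4R}\leq CR^2/\alpha\leq Cs/R.
\end{equation}

Define $E_n=\tilde b_n^2(|u_n|^2+|u_{n-1}|^2)-\mu\tilde b_n\re(u_n\bar u_{n-1})$, so that $E_m=0$. Direct expansion gives
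\begin{align*}
E_{n+1}-E_n&=(\tilde b_{n+1}^2-\tilde b_n^2)|u_n|^2+\re(g_n\bar p_n),\\
2(E_{n+1}+E_n)&=(2\tilde b_{n+1}^2+2\tilde b_n^2-\mu^2)|u_n|^2+|p_n|^2+|g_n|^2.
\end{align*}
Let $\delta\in(0,1)$. If $\delta R\leq m$, then $F\geq\delta^2R^2$ by \eqref{E:Basic}. Otherwise put $M=\lceil\delta R\rceil\leq2\delta R$ and
\[
\phi_n=\min\{n,(M-\delta(n-M))_+\},
\]
which vanishes for $n\geq4R$. Summing $4(\phi_{n+1}E_{n+1}-\phi_nE_n)$ gives
\[
0=\sum_{n\geq m}\bigl\{2(\phi_{n+1}-\phi_n)(E_{n+1}+E_n)+2(\phi_{n+1}+\phi_n)(E_{n+1}-E_n)\bigr\}.
\]
For $n<M$, the coefficient of $|u_n|^2$ in the summand is
\[
4(n+1)\tilde b_{n+1}^2-4n\tilde b_n^2-\mu^2=s^2+m^2/\lambda_n.
\]
For $n\geq M$ we use $-\delta\leq\phi_{n+1}-\phi_n\leq0$ and $\tilde b_n\leq\tilde b_{n+1}\leq1/2$. It follows that
\[
s^2\|u\|_{<M}^2\leq\delta\bigl(s^2+\|p\|^2+\|g\|_{\leq4R}^2\bigr)+6\|\min\{n,M\}g\|_{\leq4R}\|p\|.
\]
By \eqref{E:p} and \eqref{E:g}, the right-hand side is at most $Cs^2(\delta+1/m)$. For small $\delta$ and large $m$ we get $\|u\|_{\geq M}^2\geq1/2$, and hence $F\geq\delta^2R^2/2$.
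\end{proof}

\section{Sharp enhanced dissipation}\label{S:ED}

\begin{proof}[Proof of Theorem \ref{T:ED}]
Let $|\kappa|\leq13/12$. We use Lemma \ref{L:Fixed} for $m<m_0$, Lemma \ref{L:Large} for $m\geq m_0$, and \eqref{E:Basic}. They give
\[
\|(H-\zeta)u\|\geq2\gamma\|u\|\quad(\zeta\in i\mathbb R),\qquad\gamma=c(\sqrt{m\alpha}+m^2)=c\mathcal R_m/\nu,
\]
with an absolute constant $c$. By accretivity the same bound holds for $\re\zeta\leq0$. Hence $\|(H-\zeta)^{-1}\|\leq1/\gamma$ for $\re\zeta\leq\gamma$. Lemma \ref{L:GP} and \eqref{E:Red} give the upper bound in \eqref{E:ED}.

For the lower bound, fix a nonzero $\chi\in C_c^\infty(0,1)$ and put
\[
R=10\bigl(m+(m\alpha)^{1/4}\bigr),\quad\psi=\chi(R\theta-m)e^{im\varphi},\quad\omega=\Delta\psi,\quad\mu=\cos(m/R).
\]
On the support of $\psi$ we have $m/(2R)\leq\sin\theta\leq2m/R$ and $|\cos\theta-\mu|\leq2m/R^2$. Therefore
\[
\|\omega\|\|\psi\|\geq\|\nabla\psi\|^2\geq\tfrac14R^2\|\psi\|^2,\qquad\|\Delta\omega\|\leq CR^4\|\psi\|.
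\]
Since $am^2\leq\nu R^4$, it follows that $\|(\cL+iam\mu)\omega\|\leq C\nu R^2\|\omega\|$. Also $\|\omega-\Q_m\omega\|\leq6\|\psi\|\leq\|\omega\|/2$. By \eqref{E:Red}, $\Q_me^{t\cL}=\Q_me^{t\cL}\Q_m$ has norm at most $\sqrt2$. Duhamel's formula now gives
\[
\|\Q_me^{t\cL}\Q_m\omega-e^{-iam\mu t}\Q_m\omega\|\leq C\nu R^2t\|\Q_m\omega\|.
\]
As $\nu R^2\leq C\mathcal R_m$, this proves \eqref{E:ED}.

Now let $|\kappa|>13/12$ and $m=1$. By \eqref{E:Sym} we may assume $\kappa<0$. By Section \ref{S:Spec}, the top of the spectrum of $J$ is a simple isolated eigenvalue $\mu>1$. Let $\phi$ be a unit eigenvector. For large $n$, the eigenvalue equation gives $|\phi_n|\leq\frac2{1+\mu}\max\{|\phi_{n-1}|,|\phi_{n+1}|\}$. So $\phi$ decays exponentially, and $\lambda\phi\in\ell^2$.

Let $\Pi$ be the orthogonal projection onto $\phi^\perp$, and let
\[
\zeta_0=((\lambda-2)\phi,\phi)+i\alpha\mu .
\]
For $|\zeta-\zeta_0|\leq1$ and large $\alpha$, the spectral gap of $J$ gives $\im((H-\zeta)u,u)\leq-c_\kappa\alpha\|u\|^2$ on $\phi^\perp$. The operator $\Pi H\Pi$ on $\phi^\perp$ has compact resolvent, since $\lambda\phi\in\ell^2$. Hence $\Pi(H-\zeta)\Pi$ has an inverse of norm $O(1/\alpha)$ there. The Schur complement of this block is
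\[
\zeta_0-\zeta-\bigl((\Pi(H-\zeta)\Pi)^{-1}\Pi\lambda\phi,\Pi\lambda\phi\bigr)=\zeta_0-\zeta+O(1/\alpha).
\]
By Rouch\'e's theorem it has a zero in the disc. So $H$ has an eigenvalue with real part at most $(\lambda\phi,\phi)$, and the last assertion follows from \eqref{E:Red}.
\end{proof}

To find the exact constant, fix $m$ and $|\kappa|\leq13/12$, and put
\begin{gather*}
h=\alpha^{-1/4},\qquad\mathcal H_h=h^2(H-i\alpha)=h^2(\lambda-2)-ih^{-2}(1-J),\\
\Sigma_\kappa=\{(1-i)(2j+1+\sigma)\mid j=0,1,2,\dots\}.
\end{gather*}

\begin{lemma}\label{L:Limit}
On each compact subset of $\mathbb C\setminus\Sigma_\kappa$, the resolvent of $\mathcal H_h$ exists and is uniformly bounded for small $h$. Every neighborhood of a point of $\Sigma_\kappa$ contains an eigenvalue of $\mathcal H_h$ for all small $h$.
\end{lemma}

\begin{proof}
Define an isometry $\iota_h\colon\ell^2\to L^2(0,\infty)$ by $\iota_hu=h^{-1/2}u_n$ on $[nh,(n+1)h)$ and $\iota_hu=0$ on $(0,Nh)$.

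\textbf{Step 1:} compactness. Let $G\in C_c^\infty(0,\infty)$. Suppose that, along a sequence $h\to0$, the vectors $u^h$ are bounded, $\zeta_h\to\zeta$, and $\iota_h(\mathcal H_h-\zeta_h)u^h\to G$ in $L^2$. We claim that a subsequence of $\iota_hu^h$ converges in $L^2$ to a function $U$ with
\begin{equation}\label{E:Model}
r^2U-\frac i2\Bigl(-U''+\frac{\sigma^2-1/4}{r^2}U\Bigr)-\zeta U=G,\qquad\int_0^\infty r\bigl|(U/\sqrt r)'\bigr|^2dr<\infty.
\end{equation}

The real and imaginary parts of $(\mathcal H_hu^h,u^h)$ give $h^2\|nu^h\|^2+h^{-2}q[u^h]\leq C$. So $r\,\iota_hu^h$ is bounded in $L^2$. By \eqref{E:Point} with $L=1/h$, the functions $\iota_hu^h$ are uniformly bounded on $(0,1)$. Thus no mass is lost at $0$ or at $\infty$.

Let $Z_h$ be piecewise linear with $Z_h(nh)=u_n^h/(h\sqrt{y_n})$. Then $\iota_hu^h=\sqrt{hy_n}\,Z_h(nh)$ on $[nh,(n+1)h)$, and $\int_{Nh}^\infty r|Z_h'|^2dr\leq C$ by \eqref{E:Grad}. A subsequence of $Z_h$ therefore converges locally uniformly and weakly in $H^1_{\rm loc}(0,\infty)$. This gives the convergence in $L^2$ and the integral condition.

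For $\Phi\in C_c^\infty(0,\infty)$ put $\phi_n^h=h^{1/2}\Phi(nh)$. By \eqref{E:b},
\[
1-v_n-b_n-b_{n+1}=\frac{\sigma^2-1/4}{2n^2}+O(n^{-3}).
\]
Taylor's formula then gives, in $L^2$,
\[
\iota_hh^{-2}(1-J)\phi^h\to\frac12\Bigl(-\Phi''+\frac{\sigma^2-1/4}{r^2}\Phi\Bigr),\qquad\iota_hh^2(\lambda-2)\phi^h\to r^2\Phi .
\]
Testing against $\phi^h$ proves the differential equation.

\textbf{Step 2:} the limit equation. In terms of Kummer's function $M$, the homogeneous equation in \eqref{E:Model} has the solution
\[
U_\zeta(r)=r^{\sigma+1/2}e^{-\eta/2}M(p,1+\sigma,\eta),\qquad\eta=(1+i)r^2,\quad p=\frac{1+\sigma}2-\frac{(1+i)\zeta}4.
\]
Every independent solution satisfies $(U/\sqrt r)'\sim cr^{-1-\sigma}$ as $r\to0$ with $c\neq0$; this includes the case $\sigma=0$. Hence a solution of \eqref{E:Model} is a multiple of $U_\zeta$ near $0$.

On the ray $\arg\eta=\pi/4$, Kummer's equation has solutions asymptotic to $\eta^{-p}$ and to $e^\eta\eta^{p-1-\sigma}$. The function $M$ has the second behavior, up to a nonzero factor, unless $p\in\{0,-1,-2,\dots\}$, in which case it is a polynomial \cite[\S\S13.2, 13.7]{DLMF}. So the homogeneous solutions that are square integrable at infinity form a line, and $U_\zeta\in L^2$ exactly when $\zeta\in\Sigma_\kappa$.

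\textbf{Step 3:} conclusion. If the first assertion fails, there are unit vectors $u^h$ and points $\zeta_h\to\zeta\notin\Sigma_\kappa$ with $(\mathcal H_h-\zeta_h)u^h\to0$. Step 1 with $G=0$ produces a nonzero multiple of $U_\zeta$ in $L^2$, contrary to Step 2.

Let $\zeta\in\Sigma_\kappa$, and suppose that a small closed disc centered at $\zeta$ contains no eigenvalue of $\mathcal H_h$ along a sequence $h\to0$. By the first assertion and the maximum principle, $(\mathcal H_h-\zeta)^{-1}$ is bounded along this sequence. Apply it to $(h^{1/2}G(nh))_n$. By Step 1, \eqref{E:Model} has a solution $U\in L^2$ for every $G\in C_c^\infty(0,\infty)$. By Step 2, the Wronskian of $U$ and $U_\zeta$ vanishes near $0$ and near $\infty$. Hence $\int_0^\infty GU_\zeta\,dr=0$ for every $G$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Const}]
The smallest real part in $\Sigma_\kappa\cup\Sigma_{-\kappa}$ is $\gamma_*=\gamma_m/\sqrt m$, and $\nu\alpha^{1/2}=\sqrt{m\nu a}$. By Lemma \ref{L:Limit} and \eqref{E:Sym}, $H$ has an eigenvalue with real part $(\gamma_*+o(1))\alpha^{1/2}$. This gives the lower bound.

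Let $0<\gamma<\gamma_*$. We show that, for large $\alpha$,
\[
\|(H-\zeta)^{-1}\|\leq C\alpha^{-1/2}\qquad\text{for }\re\zeta\leq\gamma\alpha^{1/2}.
\]
Write $\zeta=\xi\alpha^{1/2}+i\alpha\mu$ with $\xi,\mu\in\mathbb R$. Accretivity covers $\xi\leq-1$. For $-1\leq\xi\leq\gamma$, Lemma \ref{L:Fixed} covers $\bigl||\mu|-1\bigr|\geq A\alpha^{-1/2}$, where $A$ is a large constant. In the remaining case, $h^2(\zeta-i\alpha)$ or $h^2(\bar\zeta-i\alpha)$ lies in the rectangle $[-1,\gamma]+i[-A,A]$. This rectangle misses $\Sigma_{\pm\kappa}$, so Lemma \ref{L:Limit} and \eqref{E:Sym} apply. Lemma \ref{L:GP} now gives the upper bound.

Finally, $\|\Q e^{t\cL}\|=\sup_m\|\Q_me^{t\cL}\|$, and $\gamma_m$ increases with $|m|$. By \eqref{E:ED}, all but finitely many $m$ satisfy $\|\Q_me^{t\cL}\|\leq Ce^{-\gamma_1\sqrt{\nu a}\,t}$ with an absolute constant. This proves the statement for $\Q$.
\end{proof}

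\begin{proof}[Proof of Theorem \ref{T:Trans}]
Constants may depend on $\kappa$, and $\asymp$ denotes two-sided bounds. Let $\omega_0\in\cY_m$, $\tau=\nu t$, $u(\tau)=e^{-\tau H}W\omega_0$, and $\omega_2(\tau)=(e^{t\cL}\omega_0,Y_2^m)$. The component of degree one remains zero, so
\[
\omega_2'=-\zeta\omega_2-i\alpha b_*u_3,\qquad\zeta=4-i\alpha\kappa,\quad b_*=a_3\sqrt{\beta_3}>0.
\]
The operator $H-\zeta=\lambda-6+i\alpha(J+\kappa)$ is invertible, since $\lambda\geq12$. Define the functional $l(u)=i\alpha b_*((H-\zeta)^{-1}u)_3$. Then $l(u(\tau))$ satisfies the same equation as $\omega_2$, and hence
\begin{equation}\label{E:c2}
\omega_2(\tau)=l(u(\tau))-e^{-\zeta\tau}l(u(0)).
\end{equation}
The matrix of $H$ equals its transpose. So $\|l\|=\alpha b_*\|w\|$, where $(H-\zeta)w=(1,0,0,\dots)$.

Apply Lemma \ref{L:Pruf} to $w$ with $\mu=-\kappa$, $f=0$, and $\varepsilon=s$. It gives
\[
|w_n|+|w_{n+1}|\asymp\rho_3\qquad\text{for }3\leq n\leq R,\qquad R\asymp\alpha^{1/3}.
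\]
The first row of the equation for $w$ gives $1\leq C\alpha\rho_3$. On the other hand,
\[
cR^3\rho_3^2\leq\sum_n(\lambda_n-6)|w_n|^2=\re w_3\leq C\rho_3.
\]
Thus $\rho_3\asymp1/\alpha$. It follows that $\|w\|_{\leq R}^2\asymp R/\alpha^2$ and $\|w\|_{\geq R}^2\leq C/(\alpha R^2)$. Therefore $\|w\|\asymp\alpha^{-5/6}$ and $\|l\|\asymp\alpha^{1/6}$.

Since $\|u(\tau)\|\leq e^{-10\tau}\|u(0)\|$, \eqref{E:c2} gives the upper bound. For large $\alpha$ and $\tau\geq C\alpha^{-1/2}$, Theorem \ref{T:ED} gives $\|u(\tau)\|\leq\frac12e^{-4\tau}\|u(0)\|$. Choosing $u(0)$ with $|l(u(0))|=\|l\|\|u(0)\|$ in \eqref{E:c2} gives the lower bound.
\end{proof}

\section{An abstract result}\label{S:Abs}
We include a proof of the form of the Gearhart--Pr\"uss theorem used above. It follows the argument of \cite{HS}.

\begin{lemma}\label{L:GP}
Let $H$ be maximal accretive on a Hilbert space, and let $\gamma>0$. Suppose that $(H-\zeta)^{-1}$ exists and has norm at most $M$ for $\re\zeta\leq\gamma$. Then
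\[
\|e^{-tH}\|\leq e^2\max\{1,\gamma M\}e^{-\gamma t},\qquad t\geq0.
\]
\end{lemma}

\begin{proof}
For $t\leq2/\gamma$ this follows from contractivity. Let $u(t)=e^{-tH}u_0$ with $\|u_0\|=1$, and let $\chi(t)=\min\{\gamma t,1\}$. Then $(\partial_t+H)(\chi u)=\chi'u$, with zero initial value. The Laplace transform and the Paley--Wiener theorem give
\[
\int_0^\infty e^{2\gamma\tau}\|\chi u\|^2d\tau\leq M^2\int_0^\infty e^{2\gamma\tau}\|\chi'u\|^2d\tau\leq e^2\gamma M^2.
\]
For $t\geq2/\gamma$, the left-hand side is at least $\gamma^{-1}e^{2\gamma t-2}\|u(t)\|^2$, because $\|u\|$ is nonincreasing and $\chi=1$ on $[t-1/\gamma,t]$.
\end{proof}

\end{document}
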